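\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.18in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\overline{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

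\begin{document}
\title{Hodge eigenbundles on $\M_{0,n}$ via rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fedorchuk's theorem that the Hodge eigenbundles of cyclic covers of the line are semipositive, and that their determinants are proportional to the $\fsl$ level $1$ conformal blocks divisors on $\M_{0,n}$. The determinants are read off from the effect of the substitution $x=tz$ on a monomial basis of differentials. We deduce his formula for the Hodge class, and we obtain his extremal rays of $\Nef(\M_{0,n}/S_n)$ from a telescoping sum.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this note is to give elementary proofs of the main results of Fedorchuk's paper \cite{Fed11}. Fix $p\geq 2$ and non-negative integers $\vec d=(d_1,\dots,d_n)$ whose sum is divisible by $p$. The cyclic covers
\[
y^p=\prod_i (x-x_i)^{d_i}
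\]
have nodal limits over the boundary of $\M_{0,n}$, and so define a Hodge bundle $\EE$ with an action of $\mu_p$. When every $d_i$ is $1$, we write $f_{n,p}\colon \M_{0,n}\to\M_g$, where $g=(n-2)(p-1)/2$, for the resulting morphism. Let $\{u\}$ denote the fractional part of $u$, and set
\[
h(u):=\tfrac12\{u\}(1-\{u\}).
\]
This function is even and has period $1$. We state the main theorem of \cite{Fed11} in its most general form, which combines Theorem A, Theorem 4.5 and Proposition 4.8 of that paper.

\smallskip\noindent
\textbf{Theorem A.} {\em The Hodge bundle splits into eigenbundles, $\EE=\bigoplus_{j=1}^{p-1}\EE_j$. Each $\EE_j$ is semipositive, and
\[
\det\EE_j=\sum_{i=1}^n h\Bigl(\frac{jd_i}{p}\Bigr)\psi_i-\sum_{I,J}h\Bigl(\frac{jd(I)}{p}\Bigr)\Delta_{I,J}
=\frac1p\,\DD\bigl(\fsl_p,1,(\varpi_{jd_1},\dots,\varpi_{jd_n})\bigr).
\]
If every $d_i$ is $1$, this class equals $\frac1n\DD^1_{n,jn/p}$, where $\DD^1_{n,k}:=\DD(\fsl_n,1,(\varpi_k,\dots,\varpi_k))$.}
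\smallskip

The last constant is printed as $1/p$ in \cite{Fed11}. This is a slip of normalization; see Remark \ref{R:constant}.

We know of two earlier routes to $\det\EE_j$. The first reduces to $n=4$, either by intersecting with F-curves \cite{Fed11} or by the factorization argument of Bolognesi and Giansiracusa \cite{BG}. It then needs the degrees of the eigenbundles over $\M_{0,4}$. These are found case by case in \cite[\S6]{Fed11} (see also \cite{BM,EKZ}), and by Atiyah--Bott localization in \cite{COS}. The second route uses the Grothendieck--Riemann--Roch theorem, through Chiodo's formula for roots of line bundles on twisted curves \cite{Chi}; see \cite{BR} for related identities on Hurwitz stacks.

Our proof needs no reduction to four points, no Riemann--Roch theorem, and no division into cases. It rests on one observation: when some of the branch points collide, the monomial differentials, each multiplied by a suitable power of the parameter, remain a basis in the limit (Lemma \ref{L:order}). Adding up the exponents gives $\det\EE_j$, for all $n$, $p$, $\vec d$ and $j$ at once.

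The device of rescaling a basis of differentials is borrowed from arithmetic geometry. Kausz \cite{Kau} and Kunzweiler \cite{Kun} use it for hyperelliptic curves, where the formula for $\det\EE_1$ is the Cornalba--Harris relation \cite{CH}. Kunzweiler and Wewers \cite{KW} give an algorithm for superelliptic curves. The computation is so short here because a divisor class only sees degenerations in which the base curve has one node.

Of conformal blocks we use the level $1$ ranks and Fakhruddin's Chern class formula \cite{Fak}, which \cite{Fed11} also relies on. No degree or Chern class of a family of cyclic covers is quoted. Semipositivity, which \cite{Fed11} takes from \cite{Kol}, is proved in Lemma \ref{L:semipositive}.

Summing over $j$ gives the second theorem of \cite{Fed11}.

\smallskip\noindent
\textbf{Theorem B.} {\em Suppose $p\mid n$. Then
\[
f_{n,p}^*\lambda=\frac1{12p}\Bigl((p^2-1)\psi-\sum_k\bigl(p^2-\gcd(k,p)^2\bigr)\Delta_k\Bigr).
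\]
This class is the pullback of an ample class under a morphism to the Satake compactification of $\mathcal A_g$, and so is semiample. For $n\geq5$, the morphism contracts every $\Delta_k$ with $p\mid k$.}
\smallskip

(For $n=4$ the boundary divisors are points.) The third theorem produces extremal rays.

\smallskip\noindent
\textbf{Theorem C.} {\em Suppose $3\mid n$. Then $f_{n,3}^*(9\lambda-\delta_{\irr})$ spans an extremal ray of $\Nef(\M_{0,n}/S_n)$.}
\smallskip

The original proof uses a slope inequality for trigonal curves, and intersection matrices that depend on $n$ modulo $12$. For nefness we use instead the elementary argument that Fedorchuk gives for $p=5$ in \cite[\S5.1]{Fed11}. For extremality we use a telescoping sum. The same sum applies to every $p\geq3$ (Proposition \ref{P:all-p}).

Theorems A and B are proved in Section \ref{S:eigen}, and Theorem C in Section \ref{S:rays}.

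\subsection{Double covers over $\M_{0,6}$}
The method is already visible in genus $2$. Put $x_6=\infty$, so that the curve is $y^2=\prod_{i=1}^5(x-x_i)$, with differentials $dx/y$ and $x\,dx/y$. Let $k$ of the points approach $0$ at the rate $t$. In the coordinate $z=x/t$, which separates these points, the two differentials have sizes $t^{1-k/2}$ and $t^{2-k/2}$. Clearing the negative exponents multiplies their wedge product by $1$, $t^{1/2}$, $t$, $t^2$ for $k=2,3,4,5$. The case $k=5$ is a change of coordinate, and accounts for a multiple of $\psi_6$. The outcome is
\[
\lambda=2\psi_6-\frac12\sum_{|I|=3}\Delta_I-\sum_{|I|=4}\Delta_I,\qquad I\subset\{1,\dots,5\}.
\]
Averaging over $S_6$ gives $10\lambda=2\Delta_2+\Delta_3$, which is the relation $10\lambda=\delta_0+2\delta_1$ in genus $2$.

\subsection{Notation and conventions}
We work over $\CC$. By the Lefschetz principle, this covers every algebraically closed field of characteristic $0$. We assume $n\geq4$, and divisor classes have rational coefficients. For a vector $(d_i)$ we write $d(I)=\sum_{i\in I}d_i$. The fundamental weights $\varpi_k$ of $\fsl_q$ are indexed modulo $q$, with $\varpi_0=0$.

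The symbol $\sum_{I,J}$ is a sum over unordered partitions $I\sqcup J=\{1,\dots,n\}$ with $|I|,|J|\geq2$. The corresponding boundary divisor is $\Delta_{I,J}=\Delta_I=\Delta_J$. For $2\leq k\leq n/2$, the sum of those with a part of size $k$ is $\Delta_k$. We put $\Delta=\sum\Delta_k$ and $\psi=\sum\psi_i$. An F-curve whose four parts have sizes $a,b,c,d$ is denoted $F_{a,b,c,d}$.

We use the standard divisor theory of $\M_{0,n}$; see \cite{AC,KM}. Let $N=\{1,\dots,n-1\}$, and set $\Delta_{\{i\}}=-\psi_i$ and $\Delta_N=-\psi_n$. Then
\begin{equation}\label{E:relation}
\sum_{I\subseteq N:\ i,k\in I}\Delta_I=0\qquad\text{for all } i,k\in N.
\end{equation}
For $i\neq k$ this is the usual expression for $\psi_n$ as a sum of boundary divisors. For $i=k$ it says that $\psi_i+\psi_n$ is the sum of the boundary divisors separating $i$ from $n$.

\section{Families of cyclic covers}

\subsection{Admissible covers}
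The admissible $\mu_p$-covers with monodromy $\vec d$ form a smooth proper Deligne--Mumford stack with coarse space $\M_{0,n}$ \cite{ACV}. We allow disconnected covers. Strictly speaking, $\EE$ and its eigenbundles live on this stack, whose rational Picard group we identify with $\Pic(\M_{0,n})\otimes\QQ$. Stabilizing a cover does not change its space of differentials, so $\EE$ is the pullback of the Hodge bundle of the moduli stack of stable curves.

We always put $x_n=\infty$. A smooth cover is then the normalization of
\begin{equation}\label{E:cover}
y^p=\prod_{i\in N}(x-x_i)^{d_i}.
\end{equation}
Only one kind of degeneration will be needed.

\begin{construction}\label{C:family}
Let $I\subsetneq N$ with $|I|\geq2$. Over a small disc $S$ with coordinate $s$, put $t=s^p$. Let $x_i=tu_i$ for $i\in I$, where the $u_i$ are distinct constants, and let the remaining $x_i$ be distinct nonzero constants. The central fiber of the stable model $X\to S$ consists of a line $X_\out$ with coordinate $x$ and a line $X_\inn$ with coordinate $z=x/t$. The node has equation $x\cdot z^{-1}=t$, so $t$ is the pullback of a local equation of $\Delta_I$.

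Let $Z$ be the normalization of $X$ in the cover \eqref{E:cover}, and let $Z_\out$, $Z_\inn$ be the preimages of the two lines. Away from the node and the marked sections, the right side of \eqref{E:cover} is locally a unit or $s^{pd(I)}$ times a unit, so $Z\to X$ is \'etale there. Near the node it is $x^{d(I)}$ times a unit. Hence $Z$ is there a disjoint union of quotients of $\{\xi\zeta=s\}$ by a subgroup of $\mu_p$, where $\xi^p=x$ and $\zeta^p=z^{-1}$. Thus $Z\to S$ is a family of admissible covers.
\end{construction}

\subsection{Semipositivity}
A vector bundle is \emph{semipositive} if, after pullback to any smooth projective curve, all of its quotient line bundles have non-negative degree. The next lemma is due to Fujita \cite{Fuj} and Koll\'ar \cite{Kol}. For curves it has a short proof from standard ingredients, for which we claim no originality.

\begin{lemma}\label{L:semipositive}
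The Hodge bundle of a family of projective nodal curves is semipositive.
\end{lemma}

\begin{proof}
Let $\pi\colon Y\to B$ be such a family over a smooth projective curve. By duality, we must rule out a nonzero map $L\to R^1\pi_*\cO_Y$ from a line bundle of positive degree. Such a map survives finite base change. After a base change, we can normalize along the nodes of the generic fiber. Residues then exhibit $\pi_*\omega_{Y/B}$ as an extension of a trivial bundle by the Hodge bundles of the components. So we may assume that the general fiber is smooth and connected.

Choose $b\in B$ with $Y_b$ smooth. Some power of $L$ has a nonzero section vanishing at $b$. After a base change that extracts a root of this section, $L$ itself has one. Its image is a section $\gamma\neq0$ of $R^1\pi_*\cO_Y$ with $\gamma(b)=0$. Resolving the $A_k$ singularities of $Y$ does not change $R^1\pi_*\cO_Y$, so we take $Y$ to be smooth.

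By the Leray spectral sequence, $\gamma$ lifts to $H^1(Y,\cO_Y)$. By the Hodge decomposition, the lift is the class of $\overline\alpha$ for a closed holomorphic $1$-form $\alpha$. Since $\gamma(b)=0$, the restriction of $\alpha$ to $Y_b$ is zero. Since $\alpha$ is closed, its periods on the smooth fibers are locally constant, and so they all vanish. Hence $\alpha$ restricts to zero on every smooth fiber, and $\gamma=0$. This is a contradiction.
\end{proof}

\section{Determinants of the eigenbundles}\label{S:eigen}

\subsection{The monomial basis and its limit}
Fix a character $j$, and put
\[
a_i=\{-jd_i/p\},\qquad A=a(N),\qquad w=y^{-j}\prod_{i\in N}(x-x_i)^{\lceil jd_i/p\rceil}.
\]
Thus $w$ is a branch of $\prod_{i\in N}(x-x_i)^{a_i}$. The rational forms of weight $j$ on the cover \eqref{E:cover} are the forms $r(x)\,dx/w$ with $r$ a rational function.

\begin{lemma}\label{L:basis}
On a smooth cover, the forms $\omega_m=x^{m-1}dx/w$, for integers $1\leq m<A$, are a basis of the regular forms of weight $j$.
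\end{lemma}

\begin{proof}
In a local coordinate $\tau$ on $\PP^1$, the form $r\,dx/w$ is a unit times $\tau^c\,d\tau/\tau$ for some $c\in\QQ$. It is regular on the cover exactly when $c>0$. At $x_i$ we have $c=\ord_{x_i}r+1-a_i$ with $0\leq a_i<1$. So regularity over the affine line means that $r$ is a polynomial. At infinity, $c=A-1-\deg r$.
\end{proof}

Let $\Omega=\bigwedge_{1\leq m<A}\omega_m$. For $u\geq0$, define
\[
\varphi(u)=\sum_{m\geq1}\max(u-m,0).
\]

\begin{lemma}\label{L:order}
In the family of Construction \ref{C:family}, the forms $\eta_m=t^{\max(a(I)-m,\,0)}\omega_m$, for $1\leq m<A$, are a frame of $\EE_j$ over $S$. In particular, $t^{\varphi(a(I))}\Omega$ generates $\det\EE_j$.
\end{lemma}

\begin{proof}
All powers of $t$ that occur are integral powers of $s$. The function $w$ is a unit at the generic points of $Z_\out$, and $w'=t^{-a(I)}w$ is a unit at the generic points of $Z_\inn$. Substituting $x=tz$ gives
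\[
\eta_m=t^{\max(a(I)-m,\,0)}\,\frac{x^{m-1}dx}{w}
=t^{\max(m-a(I),\,0)}\,\frac{z^{m-1}dz}{w'}.
\]
So $\eta_m$ has no pole along the central fiber. Since $Z$ is normal, $\eta_m$ is a regular section of the line bundle $\omega_{Z/S}$.

Suppose that $\sum c_m\eta_m$, with $c_m\in\CC$, vanishes on the central fiber. Restricting to $Z_\out$ gives $\sum_{m\geq a(I)}c_mx^{m-1}=0$. Restricting to $Z_\inn$ gives $\sum_{m\leq a(I)}c_mz^{m-1}=0$. Hence every $c_m$ is zero. The number of forms is the rank of $\EE_j$ by Lemma \ref{L:basis}, so they are a frame.
\end{proof}

\begin{prop}\label{P:det}
With both sums taken over the non-empty subsets $I\subseteq N$, we have
\[
\det\EE_j=-\sum_I\varphi(a(I))\,\Delta_I=-\sum_I h(a(I))\,\Delta_I.
\]
\end{prop}

\begin{proof}
A translation of $x$ and the $x_i$ changes the basis $(\omega_m)$ by a unipotent matrix, and so fixes $\Omega$. A dilation by $c$ multiplies $\omega_m$ by $c^{m-A}$, and so multiplies $\Omega$ by $c^{-\varphi(A)}$. Both statements hold up to a $p$th root of unity, which comes from the choice of a lift to the cover. Therefore
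\[
(x_1-x_2)^{p\varphi(A)}\,\Omega^{\otimes p}
\]
is independent of the coordinates. It is a nowhere vanishing section of $(\det\EE_j)^{\otimes p}$ over $M_{0,n}$.

In Construction \ref{C:family}, the function $x_1-x_2$ is $t$ times a unit if $1,2\in I$, and is a unit otherwise. Lemma \ref{L:order} now gives
\[
\det\EE_j=\varphi(A)\sum_{I\subsetneq N:\ 1,2\in I}\Delta_I-\sum_{I\subsetneq N:\ |I|\geq2}\varphi(a(I))\,\Delta_I.
\]
The first sum is $-\Delta_N$ by \eqref{E:relation}, and $\varphi(a_i)=0$ for every $i$. This proves the first equality.

Writing $k=\lfloor u\rfloor$, we have $\varphi(u)=ku-\frac12k(k+1)=h(u)+\frac12(u^2-u)$. Expanding $a(I)$ and $a(I)^2$ in the $a_i$ and applying \eqref{E:relation}, we find $\sum_Ia(I)\Delta_I=\sum_Ia(I)^2\Delta_I=0$. This proves the second equality.
\end{proof}

For $n=4$, a piecewise linear formula of the first kind appears in the introduction of \cite{COS}.

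\subsection{Comparison with conformal blocks}
Let $\mathfrak g$ be a simple Lie algebra and $\vec\nu$ an $n$-tuple of dominant weights of level at most $\ell$. Let $r(\vec\nu)$ be the rank of the associated conformal blocks bundle, and let $c(\mu)=(\mu,\mu+2\rho)/\bigl(2(\ell+h^\vee)\bigr)$ be the conformal weight of $\mu$. Fakhruddin's formula \cite{Fak} for the first Chern class, in the form given in \cite{Muk} and \cite[Theorem 3]{MOP}, is
\[
\DD(\mathfrak g,\ell,\vec\nu)=r(\vec\nu)\sum_ic(\nu_i)\psi_i-\sum_{I,J}\sum_\mu c(\mu)\,r(\vec\nu_I,\mu)\,r(\vec\nu_J,\mu^*)\,\Delta_{I,J},
\]
where $\mu$ runs over the dominant weights of level at most $\ell$.

For $\fsl_q$ at level $1$, these weights are the $\varpi_k$ with $0\leq k<q$, and $c(\varpi_k)=k(q-k)/(2q)=q\,h(k/q)$. The rank is $1$ if the indices add up to $0$ modulo $q$, and is $0$ otherwise \cite[\S5]{Fak}. So when $q\mid\sum k_i$, the formula reads
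\begin{equation}\label{E:CB}
\frac1q\,\DD\bigl(\fsl_q,1,(\varpi_{k_1},\dots,\varpi_{k_n})\bigr)=\sum_ih\Bigl(\frac{k_i}q\Bigr)\psi_i-\sum_{I,J}h\Bigl(\frac{k(I)}q\Bigr)\Delta_{I,J}.
\end{equation}

\begin{proof}[Proof of Theorem A]
The action of $\mu_p$ splits $\EE$ into eigenbundles, and $\EE_0=0$ by Lemma \ref{L:basis}. Each $\EE_j$ is a quotient of $\EE$, so it is semipositive by Lemma \ref{L:semipositive}. In particular, its determinant is nef.

Since $h$ is even and periodic, $h(a(I))=h(jd(I)/p)$ and $h(A)=h(jd_n/p)$. Thus Proposition \ref{P:det} is the asserted formula for $\det\EE_j$. It agrees with \eqref{E:CB} for $q=p$ and $k_i=jd_i$. If every $d_i$ is $1$, it also agrees with \eqref{E:CB} for $q=n$ and $k_i=jn/p$.
\end{proof}

\begin{remark}\label{R:constant}
The constant $1/p$ belongs with $\fsl_p$, as in \cite[Theorem 4.5]{Fed11}. With $\fsl_n$ it has to be $1/n$. For example, when $n=4$ and $p=2$, the bundle $\EE_1$ is the Hodge bundle of the Legendre family and has degree $1/2$, while $\DD^1_{4,2}$ has degree $2$.
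\end{remark}

\subsection{The Hodge class}
We recall from \cite[\S V.2]{FC} that $\lambda$ is the pullback of an ample class under the Torelli morphism to the Satake compactification. This morphism sends a stable curve to the Jacobian of its normalization.

\begin{proof}[Proof of Theorem B]
Let $e=\gcd(k,p)$ and $r=p/e$. Then
\[
\sum_{j=0}^{p-1}h\Bigl(\frac{jk}p\Bigr)=e\sum_{i=0}^{r-1}\frac{i(r-i)}{2r^2}=\frac{p^2-e^2}{12p},
\]
so the formula follows from Theorem A. The required morphism is $f_{n,p}$ followed by the Torelli morphism.

Suppose $p\mid k$. At a general point of $\Delta_k$ the cover is unramified over the node, so its normalization does not depend on where the two lines are attached. If $n\geq5$, one of the lines carries at least three marked points. Moving the node along that line traces a curve that is contracted.
\end{proof}

\section{Extremal rays of $\Nef(\M_{0,n}/S_n)$}\label{S:rays}

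As in \cite{Fed14}, we describe divisors by functions. Every symmetric class can be written as $G=\beta(1)\psi-\sum_k\beta(k)\Delta_k$, where $\beta(k)=\beta(n-k)$ and $\beta(0)=0$. Then
\begin{equation}\label{E:F}
G\cdot F_{a,b,c,d}=\beta(a)+\beta(b)+\beta(c)+\beta(a+b+c)-\beta(a+b)-\beta(a+c)-\beta(b+c).
\end{equation}
For $1\leq k\leq n-2$, put
\[
\beta''(k)=\beta(k-1)-2\beta(k)+\beta(k+1),\qquad G_k=\beta''(k)-\beta''(1).
\]
Thus $G_1=0$. For $k\geq2$, the number $G_k$ is the degree of $G$ on $F_{1,1,k-1,n-k-1}$; these curves are also used in \cite{AGSS}.

\begin{lemma}\label{L:telescope}
The numbers $G_k$ determine $G$. For $a,c\geq1$ with $a+c\leq n-2$, we have
\[
G\cdot F_{1,a,c,n-1-a-c}=(G_{c+1}+\dots+G_{c+a})-(G_1+\dots+G_a).
\]
\end{lemma}

\begin{proof}
The right side is $\sum_{k=1}^a\bigl(\beta''(c+k)-\beta''(k)\bigr)$, which telescopes to \eqref{E:F} with $b=1$. For the first claim we may take $\beta(1)=0$, because the $\Delta_k$ span the symmetric classes. If all $G_k$ vanish, then $\beta$ agrees on $\{0,\dots,n-1\}$ with a polynomial of degree at most $2$. This polynomial vanishes at $0$, $1$ and $n-1$, so $G=0$.
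\end{proof}

\begin{proof}[Proof of Theorem C]
Consider Construction \ref{C:family} with $p=3$ and all $d_i=1$. If $3$ divides $|I|$, the central fiber has three non-separating nodes, each with smoothing parameter $t$. Otherwise it has a single node, which is separating. Hence $f_{n,3}^*\delta_\irr=3\sum_{3\mid k}\Delta_k$, and Theorem B gives
\[
D:=f_{n,3}^*(9\lambda-\delta_\irr)=2\psi-2\sum_{3\nmid k}\Delta_k-3\sum_{3\mid k}\Delta_k.
\]

\emph{Nefness.} Define $\epsilon$ on $\ZZ/3$ by $\epsilon(0)=3$ and $\epsilon(\pm1)=2$. For $e_1,\dots,e_m\in\ZZ/3$ with sum zero, consider the class
\[
D(\vec e\,)=\sum_i\epsilon(e_i)\psi_i-\sum_{I,J}\epsilon(e(I))\Delta_{I,J}
\]
on $\M_{0,m}$. Then $D=D(1,\dots,1)$. The normal bundle of a boundary divisor is minus the sum of the two $\psi$-classes at the node. So $D(\vec e\,)$ restricts to a class of the same form on each factor of that divisor. By induction on $m$, it suffices to show that $D(\vec e\,)$ is non-negative on irreducible curves that meet $M_{0,m}$.

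For $m=4$, the degree is a sum of four values of $\epsilon$ minus a sum of three. If some $e_i$ is zero, it is at least $9-9=0$. Otherwise $\vec e$ is a permutation of $(1,1,-1,-1)$, and the degree is $8-8=0$.

For $m\geq5$, we use $\psi=\sum_k\frac{k(m-k)}{m-1}\Delta_k$, in which every coefficient is at least $3/2$. Thus $2\psi-3\Delta$ is an effective combination of boundary divisors. So is each $\psi_i$, by \eqref{E:relation} and symmetry. Since $2\leq\epsilon\leq3$, the same is true of $D(\vec e\,)$. Hence $D$ is nef.

\emph{Extremality.} For $2\leq k\leq n-2$, we have $D_k=0$ if $3\mid k$, and $D_k=3$ otherwise. Suppose that $G$ and $D-G$ are symmetric and nef. Then $G$ has degree zero on every curve on which $D$ does. Lemma \ref{L:telescope}, with $a=1$ and with $a=2$, gives
\[
G_k=0\quad\text{if }3\mid k,\qquad\qquad G_k+G_{k+1}=G_2\quad\text{if }3\mid k(k+1),
\]
whenever the indices lie in $[2,n-2]$. Every $k$ in this interval that is prime to $3$ is adjacent to a multiple of $3$ in the interval, so $G_k=G_2$. Therefore $G=\frac13G_2\,D$.
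\end{proof}

\subsection{An extension}
Let $p\geq3$ divide $n$. Let $E$ be the symmetric class given, for $0<k<n$, by $\beta(k)=2p^2h(k/p)$ if $p\nmid k$ and $\beta(k)=p$ if $p\mid k$. For $p=3$ this is $D$. Fedorchuk proves that $E$ is nef \cite[Theorem 4.2]{Fed13}. Its extremality for prime $p$ is the case $d_i=1$ of an expectation stated in \cite[Example 4.3]{Fed13}.

\begin{prop}\label{P:all-p}
If $n\geq2p$, then $E$ spans an extremal ray of $\Nef(\M_{0,n}/S_n)$.
\end{prop}

\begin{proof}
Congruences are modulo $p$. For $2\leq k\leq n-2$, we have $E_k=p$ if $k\equiv\pm1$, and $E_k=0$ otherwise. Suppose that $G$ and $E-G$ are symmetric and nef. As above, $G_k=0$ for $k\not\equiv\pm1$.

For $k\equiv\pm1$, apply Lemma \ref{L:telescope} with $a=p-1$, taking $c=k-2$ if $k\equiv1$ and $c=k-p+2$ if $k\equiv-1$. Then $c\geq1$ and $a+c\leq n-2$, and $k$ is the only one of $c+1,\dots,c+a$ congruent to $\pm1$. On this F-curve, $E$ has degree $E_k-E_{p-1}=0$. Hence $G_k-G_{p-1}=0$, and so $G=\frac1pG_{p-1}E$.
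\end{proof}

\begin{thebibliography}{AGSS}

\bibitem[ACV]{ACV} D.~Abramovich, A.~Corti, and A.~Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra \textbf{31} (2003).

\bibitem[AGSS]{AGSS} M.~Arap, A.~Gibney, J.~Stankewicz, and D.~Swinarski, \emph{$sl_n$ level $1$ conformal blocks divisors on $\M_{0,n}$}, arXiv:1009.4664.

\bibitem[AC]{AC} E.~Arbarello and M.~Cornalba, \emph{Calculating cohomology groups of moduli spaces of curves via algebraic geometry}, Publ. Math. IH\'ES \textbf{88} (1998).

\bibitem[BR]{BR} J.~Bertin and M.~Romagny, \emph{Champs de Hurwitz}, arXiv:math/0701680.

\bibitem[BG]{BG} M.~Bolognesi and N.~Giansiracusa, \emph{Factorization of point configurations, cyclic covers and conformal blocks}, arXiv:1208.4019.

\bibitem[BM]{BM} I.~Bouw and M.~M\"oller, \emph{Teichm\"uller curves, triangle groups, and Lyapunov exponents}, Ann. of Math. \textbf{172} (2010).

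\bibitem[COS]{COS} R.~Cavalieri, B.~Owens, and S.~Somerstep, \emph{All the $\lambda_1$'s on cyclic admissible covers}, arXiv:2112.13892.

\bibitem[Chi]{Chi} A.~Chiodo, \emph{Towards an enumerative geometry of the moduli space of twisted curves and $r$th roots}, Compos. Math. \textbf{144} (2008).

\bibitem[CH]{CH} M.~Cornalba and J.~Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. \textbf{21} (1988).

\bibitem[EKZ]{EKZ} A.~Eskin, M.~Kontsevich, and A.~Zorich, \emph{Lyapunov spectrum of square-tiled cyclic covers}, J. Mod. Dyn. \textbf{5} (2011).

\bibitem[Fak]{Fak} N.~Fakhruddin, \emph{Chern classes of conformal blocks}, Contemp. Math. \textbf{564} (2012); arXiv:0904.2918.

\bibitem[FC]{FC} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Fed11]{Fed11} M.~Fedorchuk, \emph{Cyclic covering morphisms on $\M_{0,n}$}, arXiv:1105.0655.

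\bibitem[Fed13]{Fed13} M.~Fedorchuk, \emph{New nef divisors on $\M_{0,n}$}, arXiv:1308.5993.

\bibitem[Fed14]{Fed14} M.~Fedorchuk, \emph{Semiampleness criteria for divisors on $\M_{0,n}$}, arXiv:1407.7839.

\bibitem[Fuj]{Fuj} T.~Fujita, \emph{On K\"ahler fiber spaces over curves}, J. Math. Soc. Japan \textbf{30} (1978).

\bibitem[Kau]{Kau} I.~Kausz, \emph{A discriminant and an upper bound for $\omega^2$ for hyperelliptic arithmetic surfaces}, Compos. Math. \textbf{115} (1999).

\bibitem[KM]{KM} S.~Keel and J.~McKernan, \emph{Contractible extremal rays on $\M_{0,n}$}, arXiv:alg-geom/9607009.

\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Projectivity of complete moduli}, J. Differential Geom. \textbf{32} (1990).

\bibitem[Kun]{Kun} S.~Kunzweiler, \emph{Differential forms on hyperelliptic curves with semistable reduction}, arXiv:1902.07784.

\bibitem[KW]{KW} S.~Kunzweiler and S.~Wewers, \emph{Integral differential forms for superelliptic curves}, arXiv:2003.12357.

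\bibitem[MOP]{MOP} A.~Marian, D.~Oprea, and R.~Pandharipande, \emph{The first Chern class of the Verlinde bundles}, Proc. Sympos. Pure Math. \textbf{90} (2015); arXiv:1308.4425.

\bibitem[Muk]{Muk} S.~Mukhopadhyay, \emph{Rank-level duality and conformal block divisors}, arXiv:1308.0854.

\end{thebibliography}
\end{document}
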